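\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\vB}{v_{\mathrm B}}
\newcommand{\vs}{v_{\mathrm s}}
\newcommand{\vf}{v_{\mathrm f}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\mathrm e}
\newcommand{\Rm}{\mathsf R}

\title{Constraints on hydrodynamics from operator size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How far must operators spread for a conserved quantity to move? Lucas argued that the butterfly velocity $\vB$ bounds sound and diffusion, assuming a hydrodynamic Green's function and rapid decay of commutators outside the butterfly cone. We show that charge correlations at infinite temperature are bounded by the squared commutator itself, where the Cauchy--Schwarz inequality gives only its square root. A thermal version of this estimate proves $\vs\le\vB$ for every local conserved density of every finite-range, translation-invariant qubit chain at every nonzero temperature. No hydrodynamic ansatz and no decay rate are assumed. The same holds at high temperature in two dimensions, and at infinite temperature in any dimension. We also prove a joint bound on sound and diffusion in terms of the position of the front at any finite time. Its constant is optimal.
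\end{abstract}

\tableofcontents

\section{Introduction}

A local disturbance of a thermal system spreads in two ways. The energy and charge that it injects move away, at the speed of sound $\vs$ or with a diffusion constant $D$. Meanwhile the operator that created it grows, and fails to commute with other operators in a region that expands at the butterfly velocity $\vB$. It is natural to expect the second process to limit the first.

Roberts and Swingle suggested that $\vB$ constrains sound \cite{RS}. Hartman, Hartnoll and Mahajan argued that $D\lesssim v_{\mathrm{LR}}^2\tau$, with $v_{\mathrm{LR}}$ the Lieb--Robinson velocity and $\tau$ an equilibration time \cite{HHM}. Lucas \cite{Lucas} then obtained
\begin{equation}
\vs\le\vB,\qquad D\le\vB^2\tau. \label{eq:old}
\end{equation}
His derivation assumes that the retarded Green's function has its hydrodynamic form. It also assumes that out-of-time-ordered correlators (OTOCs) decay faster than $|x|^{-2-d}$ beyond the front, in $d$ dimensions. The time $\tau$ depends on this tail and on when the entire diffusive profile becomes accurate.

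The rigorous results obtained since then use a microscopic velocity. On the lattice, ballistic velocities are at most $v_{\mathrm{LR}}$ \cite{Doyon,Del}, and $v_{\mathrm{LR}}$ bounds diffusion in dissipative systems \cite{HH}. In relativistic theories, causality bounds $D$ in units of the radius of convergence of the hydrodynamic dispersion relation \cite{Heller}; this requires fluctuations to be suppressed. Most recently, Gavassino \cite{Gav} and Serantes \cite{Ser} proved sharp bounds of the form $D\le(v^2-\vs^2)\tau$, with $v$ the largest characteristic speed. These apply to linear kinetic theories with a relaxation gap, and to classical models with finitely many fields.

We will prove three results for interacting quantum lattice systems.
\begin{enumerate}
\item At infinite temperature, the normalized charge correlator is bounded pointwise by a \emph{squared} commutator, with constant one (Theorem \ref{thm:linear}).
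\item At any temperature and any time, $\vs^2t^2+2D(t)t\le\mathcal R(t)^2$, where $D(t)$ is the running Green--Kubo diffusivity and $\mathcal R(t)$ is the position of the commutator front (Theorem \ref{thm:joint}). Consequently
\begin{equation}
D\le(\vf^2-\vs^2)\,\tau,\qquad \vf=\mathcal R(\tau)/\tau, \label{eq:new}
\end{equation}
where $\tau$ is fixed by the current correlator at zero wave number. This has the form found in \cite{Gav,Ser}, but needs no kinetic equation, gap, hydrodynamic pole or strict light cone.
\item The bound $\vs\le\vB$ holds when $\vB$ is defined by asking only that the operator size outside the cone tend to zero, however slowly (Theorem \ref{thm:velocity}). This covers all temperatures $T>0$ in $d=1$, high $T$ in $d=2$, and $T=\infty$ in all $d$.
\end{enumerate}
We first derive these bounds at a fixed number $N$ of degrees of freedom per site, and give a model that saturates them. We then discuss large $N$. The longer proof of Theorem \ref{thm:velocity} is in the appendices.

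\section{Small $N$ Models}

Place $N$ qubits on each site of $\mathbb Z^d$, and write $i\in x$ if qubit $i$ is at site $x$. The Hamiltonian $H$ is translation invariant and of finite range. The equilibrium state $\rho$ is defined in a box, whose size is sent to infinity first. We set $\hbar=k_{\mathrm B}=1$ and write
\[
\langle X,Y\rangle=\tr(\rho X^\dagger Y),\qquad \|X\|_\rho^2=\langle X,X\rangle .
\]
Operator growth is measured by the squared commutator of Pauli matrices,
\begin{equation}
C(x,t)=\frac1{24N}\sum_{i\in x,\,j\in0}\ \sum_{a,b=1}^3\big\|[\sigma^a_i(t),\sigma^b_j]\big\|_\rho^2 .
\end{equation}
In the maximally mixed state, this is the mean number of qubits at $x$ on which an evolved Pauli matrix acts, so we call it the size density. The size outside a cone, and the butterfly velocity along the first axis, are
\begin{equation}
\epsilon(v,t)=\sum_{|x_1|>vt}C(x,t),\qquad
\vB=\inf\Big\{v>0:\ \liminf_{t\to\infty}\epsilon(v,t)=0\Big\}. \label{eq:vB}
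\end{equation}
For a front with an exponential tail this is the usual butterfly velocity. It never exceeds the velocity defined in \cite{Lucas}. Indeed, Hermitian unitaries obey $\|[A,B]\|_\rho^2=2\,\mathrm{Re}\langle A[A,B]B\rangle$, so the hypothesis made there implies $\epsilon=o(t^{-2})$ for every larger velocity.

Let $q_x$ be a Hermitian local density obeying $\partial_tq_x=-\sum_e(j^e_x-j^e_{x-e})$. Here $e$ runs over the $d$ unit vectors and the currents are local. With the connected Kubo product $(X;Y)=\int_0^1\tr(\rho^{1-s}X^\dagger\rho^sY)\,\mathrm ds-\langle X^\dagger\rangle\langle Y\rangle$, define
\[
S(x,t)=(q_0;q_x(t)),\qquad \chi=\sum_xS(x,0),\qquad K(t)=\sum_x(j^{e_1}_0;j^{e_1}_x(t)).
\]
We take $\chi>0$. We assume that the state is translation invariant and that static correlations decay exponentially; both are automatic in Theorems \ref{thm:linear} and \ref{thm:velocity}. The continuity equation gives the mean square displacement
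\begin{equation}
\Sigma^2(t)\equiv\frac1\chi\sum_xx_1^2\,[S(x,t)-S(x,0)]=\frac2\chi\int_0^t(t-s)K(s)\,\mathrm ds. \label{eq:msd}
\end{equation}
We define
\begin{equation}
\vs^2=\lim_{t\to\infty}\frac{\Sigma^2(t)}{t^2},\qquad D(t)=\frac{\Sigma^2(t)-\vs^2t^2}{2t}.
\end{equation}
The limit always exists, because $K$ is positive definite: $\chi\vs^2$ is the Drude weight. If $q$ is a normal mode of the Euler equations with thermodynamic velocity $u$, then $\sum_x(q_0;j_x^{e_1})=u\chi$, and Mazur's inequality \cite{Mazur} gives $|u|\le\vs$. A bound on $\vs$ for all $q$ therefore bounds every sound speed. When the Green--Kubo integral converges, $D(t)$ tends to the diffusion constant $D$.

\subsection{Charge is bounded by size}

Consider first the charge $q_x=\sum_{i\in x}n_i$, with $n_i=(1+\sigma_i^3)/2$ and $Q=\sum_xq_x$. Take infinite temperature at any density: $\rho\propto\e^{\mu Q}$. The relevant part of the size density is
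\[
C_q(x,t)=\frac1N\sum_{i\in x,\,j\in0}\big\|[n_i(t),\sigma^1_j]\big\|_\rho^2\ \le\ 6\,C(x,t).
\]

\begin{theorem}\label{thm:linear}
In this state, for any unitary evolution that conserves $Q$,
\begin{equation}
|S(x,t)|\le\chi\,C_q(x,t). \label{eq:linear}
\end{equation}
\end{theorem}

\begin{proof}
The projector $P=n_i(t)$ commutes with $\rho$. Left and right multiplication by $P$ are therefore commuting orthogonal projections for $\langle\cdot,\cdot\rangle$. Their difference $\delta=[P,\cdot]$ is self-adjoint with spectrum in $\{0,\pm1\}$. Hence $|\langle A,\delta A\rangle|\le\|\delta A\|_\rho^2$ for every $A$.

Let $p=\langle n_j\rangle$ and $s=\langle Pn_j\rangle-p^2$. From $\sigma_j^+\rho\sigma_j^-=\frac{1-p}{p}n_j\rho$ and $\sigma_j^-\rho\sigma_j^+=\frac p{1-p}(1-n_j)\rho$ we find
\[
\langle\sigma_j^+,\delta\sigma_j^+\rangle=\frac sp,\qquad
\langle\sigma_j^-,\delta\sigma_j^-\rangle=-\frac s{1-p}.
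\]
The operators $\delta\sigma_j^\pm$ carry different charges, so they are orthogonal. Thus
\[
\|\delta\sigma^1_j\|_\rho^2=\|\delta\sigma^+_j\|_\rho^2+\|\delta\sigma^-_j\|_\rho^2\ge\frac{|s|}{p(1-p)}.
\]
Sum over $i$ and $j$, and use $\chi=Np(1-p)$.
\end{proof}

The familiar link between correlators and operator growth is quadratic: $S$ is an amplitude in the expansion of an evolved operator, and contributes a weight $S^2$ \cite{KVH,RPK}. A sound peak of width $w$ in $d=1$ then accounts for a size of order $1/w$, which vanishes at late times. By (\ref{eq:linear}), the size carried along with the peak is at least its total weight, however much it broadens.

Theorem \ref{thm:linear} has classical precedents. The influence of a bit on a Boolean function bounds the corresponding Fourier coefficient \cite{OD}; for quantum influences see \cite{MO}. In exclusion processes, $S/\chi$ is the distribution of a second-class particle \cite{PS}.

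\subsection{Sound and diffusion at finite time}

Let $m(x,t)$ be an upper bound on $|S(x,t)-S(x,0)|/\chi$ for $x_1\neq0$. We use
\begin{equation}
m=C_q\quad\text{in the setting of Theorem \ref{thm:linear}},\qquad
m=\frac T\chi\int_0^t|G^{\mathrm R}(x,s)|\,\mathrm ds\quad\text{for }0<T<\infty. \label{eq:m}
\end{equation}
The second choice is valid for any $q$, because $|\partial_tS|=T|G^{\mathrm R}|$ with $G^{\mathrm R}=\mathrm i\langle[q_x(t),q_0]\rangle$. Let $\xi=\chi^{-1}\sum_x|x_1S(x,0)|$ be the static correlation length. We define the position of the front by
\begin{equation}
\mathcal R(t)^2=\inf_{R>0}\Big\{R^2+2\xi R+2\sum_{|x_1|>R}(x_1^2-R^2)\,m(x,t)\Big\}. \label{eq:front}
\end{equation}
In the setting of Theorem \ref{thm:linear}, $\xi=0$, and $\mathcal R^2$ is the mean of $x_1^2$ over the outermost half unit of operator size. At finite $T$, the exponential light cone $|G^{\mathrm R}|\le c\,\e^{-(|x|-vt)/\lambda}$ used in Appendix B of \cite{Lucas} gives $\mathcal R\le vt+\mathrm O(\log t)$.

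\begin{theorem}\label{thm:joint}
For all $t>0$,
\begin{equation}
\vs^2t^2+2D(t)\,t\le\mathcal R(t)^2. \label{eq:joint}
\end{equation}
In particular, (\ref{eq:new}) holds for any time $\tau$ at which $D(\tau)\ge D/2$.
\end{theorem}

The difficulty is that $S$ need not be positive, so a direct estimate of (\ref{eq:msd}) loses a factor $\sum_x|S|/\chi$. We avoid this by adapting the interpolation proof of Bernstein's inequality \cite{Boas}.

\begin{proof}
Let $\phi_R$ be the $2R$-periodic function equal to $z^2$ on $[-R,R]$:
\[
\phi_R(z)=\frac{R^2}3+\frac{4R^2}{\pi^2}\sum_{n\ge1}\frac{(-1)^n}{n^2}\cos(k_nz),\qquad k_n=\frac{n\pi}R .
\]
Put $\hat S(k,t)=\sum_x\cos(kx_1)S(x,t)$. Conservation gives $\hat S(0,t)=\chi$. Stationarity and the Cauchy--Schwarz inequality give $|\hat S(k,t)|\le\hat S(k,0)$. So $\hat S(k_n,t)-\hat S(k_n,0)$ lies between $-2\hat S(k_n,0)$ and $0$, and
\[
\sum_x\phi_R(x_1)[S(x,t)-S(x,0)]\le\frac{8R^2}{\pi^2}\sum_{n\ \mathrm{odd}}\frac{\hat S(k_n,0)}{n^2}=R^2\sum_x\Lambda(x_1/R)\,S(x,0).
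\]
Here $\Lambda$ is the triangular wave equal to $1-2|z|$ on $[-1,1]$. Since $|\Lambda(z)-1|\le2|z|$, the right side is at most $\chi(R^2+2\xi R)$. With $w_R(z)=z^2-\phi_R(z)$, we obtain
\begin{equation}
\Sigma^2(t)\le R^2+2\xi R+\frac1\chi\sum_xw_R(x_1)[S(x,t)-S(x,0)]. \label{eq:master}
\end{equation}
The function $w_R$ is continuous and piecewise linear. It vanishes for $|z|\le R$, equals $4R(|z|-R)$ for $R\le|z|\le3R$, and never exceeds $z^2$. Hence $0\le w_R\le2(z^2-R^2)$ for $|z|\geq R$, which proves (\ref{eq:joint}). Finally, $D\le2D(\tau)\le(\vf^2-\vs^2)\tau$.
\end{proof}

Equation (\ref{eq:joint}) also applies when long-time tails make $D$ infinite.

\subsection{The speed of sound in a thermal state}

In the setting of Theorem \ref{thm:linear}, $\vs\le\vB$ now follows in any dimension. The Lieb--Robinson bound \cite{LR} cuts off the sum in (\ref{eq:front}) at $|x|=\mathrm O(t)$. Choosing $R=vt$ then gives $\vs^2\le v^2+c\,\epsilon(v,t)+o(1)$.

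At finite temperature the proof of Theorem \ref{thm:linear} fails, because $q_x$ does not commute with $\rho$. The continuity equation shows, however, that $[q_x,\rho]$ is a divergence. In Appendix \ref{app:generic} we use this to split the density response into a part bounded by $C$ and the divergence of a part bounded by $\sqrt C$. This leads to our main result.

\begin{theorem}\label{thm:velocity}
Let $\rho\propto\e^{-\beta H}$, and let $q$ be any local conserved density. Suppose that $d=1$ and $0\le\beta<\infty$, or that $d\ge2$ and $0\le\beta<\beta_*$. Here $\beta_*>0$ depends only on $d$, $N$ and the range and strength of $H$. Set $\nu=0$ if $d\le2$ or $\beta=0$, and $\nu=d-2$ otherwise. Then
\begin{equation}
\liminf_{t\to\infty}\,t^\nu\epsilon(v,t)=0\quad\Longrightarrow\quad\vs\le v .
\end{equation}
In particular, $\vs\le\vB$ whenever $\nu=0$.
\end{theorem}

The theorem includes energy transport, and it does not assume that the system is chaotic. For comparison, the estimate $|S|\lesssim\sqrt C$ would require $\epsilon=o(t^{-d})$.

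\subsection{A model that saturates the bounds}

The proofs of Theorems \ref{thm:linear} and \ref{thm:joint} apply unchanged to averages over translation-invariant ensembles of local circuits that conserve $Q$. There $\Sigma^2$ is defined by the first expression in (\ref{eq:msd}).

Consider the following circuit. In each time step, each site independently undergoes a uniformly random permutation of its qubits with probability $2/3$. The first $N_+$ qubits of every site then move one step in the direction $e_1$, and the others move one step back.

Each qubit performs a random walk. Its steps $\pm1$ have mean $u=2N_+/N-1$, and steps separated by a time $s$ have covariance $(1-u^2)3^{-|s|}$. The averages of $S/\chi$, $C_q$ and $C$ all equal the distribution of this walk. So (\ref{eq:linear}) is an equality at every point, and $\vs=\vB=|u|$. Moreover
\[
\mathcal R(1)=1,\qquad D(1)=\tfrac12(1-u^2),\qquad D=1-u^2 .
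\]
Thus (\ref{eq:joint}) is an equality at $t=1$, and (\ref{eq:new}) is an equality with $\tau=1$.

For $u=0$ the model has $\vB=0$ and $D=1$. The finite-time speed $\vf$ in (\ref{eq:new}) therefore cannot be replaced by the asymptotic speed $\vB$.

\section{Large $N$ Models}

At large $N$, \cite{Lucas} distinguishes the cone where OTOCs begin to grow exponentially from a possibly wider cone where they reach $1/N$, and argues that the wider one constrains hydrodynamics. The constants in Theorems \ref{thm:linear} and \ref{thm:joint} do not depend on $N$, so we can quantify this picture.

The squared commutator of a typical pair of qubits is $C_q/N$. In the setting of Theorem \ref{thm:linear} it is at least $|S|/N\chi$, and the circuit above attains this value for every $N$. This fixes the optimal coefficient of the $1/N$ threshold. If a sound peak outruns the cone of exponential growth, the squared commutator must have a second contribution that travels with the peak. Its spatial sum is at least $1/N$ times the weight of the peak.

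Suppose instead that there is no such contribution, so that in $d=1$
\[
C_q(x,t)\le a\,\e^{(t-|x|/v)/\tau_{\mathrm L}}
\]
at all $x$ and $t\geq0$. With $R=vt$, the sum in (\ref{eq:front}) is at most $c_1R+c_2$. Hence $\mathcal R(t)\le vt+\ell$, where the length $\ell$ depends only on $a$ and $v\tau_{\mathrm L}$.

Whenever $\mathcal R(t)\le vt+\ell$, at any $N$ and $T$, Theorem \ref{thm:joint} gives $\vs\le v$. For a diffusive mode it also gives a bound in terms of the current relaxation time
\[
\tau_J=\int_0^\infty s|K(s)|\,\mathrm ds\Big/\int_0^\infty K(s)\,\mathrm ds ,
\]
if this is finite. Equation (\ref{eq:msd}) implies $\Sigma^2(t)\ge2D(t-\tau_J)$. Evaluating (\ref{eq:joint}) at $t=2\tau_J+\ell/v$, we find
\begin{equation}
D\le2v\,(v\tau_J+\ell). \label{eq:tauJ}
\end{equation}
Some holographic plasmas have $D\gg\vB^2/T$ although their currents relax in a time of order $1/T$. In \cite{Lucas} this is reconciled with (\ref{eq:old}) by a late onset of Fick's law. That option is absent in (\ref{eq:tauJ}), since $\tau_J$ is defined at zero wave number. A lattice model with $D\gg v^2\tau_J$ must have a front that leads the line $x=vt$ by a distance at least of order $D/v$ at some time.

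\section{Outlook}

We have shown that transport forces operators to spread by an amount linear in the transported charge. Read in reverse, the bounds constrain scrambling by simpler measurements. The equation of state of a chain gives a rigorous lower bound on its butterfly velocity. A density profile at infinite temperature gives a lower bound on the squared commutator at every point.

Several cases remain open. At finite temperature in $d\ge3$ we need the rate $\epsilon=o(t^{2-d})$, and we do not know whether it is necessary. At low temperature in $d\ge2$ only Theorem \ref{thm:joint} applies, with the front defined through $G^{\mathrm R}$. Our saturating model is a circuit, and the constants might be improved for restricted classes of static Hamiltonians. We have proved nothing about holographic models.

\appendix

\section{General Conserved Densities}\label{app:generic}

This appendix proves Theorem \ref{thm:velocity}. Distances are measured in the maximum norm, and $\|\cdot\|$ is the operator norm. Unless stated otherwise we work in a finite box with open boundaries, and cubes are intersected with the box. Constants $c$ may change from line to line but do not depend on the box. In the regimes considered the infinite-volume thermal state is unique \cite{Araki,BR}, so inequalities between expectation values pass to the limit.

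Let $P_I$ be the orthogonal projection, for $\langle\cdot,\cdot\rangle$, onto operators that act trivially on the region $I$. Let $\Rm_X$ be right multiplication by $X$; its norm is $\|\rho^{-1/2}X\rho^{1/2}\|$. The size of $A$ at site $y$ is
\[
s_y(A)=\sum_{i\in y}\sum_a\|[\sigma_i^a,A]\|_\rho^2 .
\]
Write $X_x$ for the translate of $X$. On operators of zero mean in infinite volume, each form $\sum_x\e^{\mathrm ik\cdot x}\langle X,Y_x\rangle$ is positive semidefinite and invariant under time evolution. We define the seminorm $\|X\|_{\mathrm h}^2=\sup_k\sum_x\e^{\mathrm ik\cdot x}\langle X,X_x\rangle$.

We need three static properties of $\rho$, which are proved in Appendix \ref{app:static}.

\begin{lemma}\label{lem:static}
Under the hypotheses of Theorem \ref{thm:velocity} there are $\alpha,\gamma>0$ such that the following hold. Let $I$ be the cube of radius $r$ about $x$. Let $O$ be local, and let $\tilde O_x$ be $\rho^sO_x\rho^{-s}-\langle O_x\rangle$ for some $|s|\le1$, or an average of this over $s$.
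\begin{itemize}
\item[(a)] For every $A$, $\ \|(1-P_I)A\|_\rho^2\le c(1+r)^\alpha\sum_{y\in I}s_y(A)$.
\item[(b)] $\|\Rm_{\tilde O_x}\|\le c_O$ and $\|P_I\Rm_{\tilde O_x}P_I\|\le c_O\,\e^{-\gamma r}$.
\item[(c)] In infinite volume, for every $\eta>0$ there are finitely many local $A_l,B_l$, and an $O'$ of zero mean with $\|O'\|_{\mathrm h}\le\eta$, such that for all $Z$
\[
\langle\tilde O_0,Z\rangle=\sum_l\langle B_l,[Z,A_l]\rangle+\langle O',Z\rangle .
\]
\end{itemize}
\end{lemma}

\subsection{The response to a perturbation}

The next lemma is the thermal counterpart of Theorem \ref{thm:linear}. For a unitary $A=B$, its left side is the change in $\sum_xf_xq_x$ caused by $A$. The use of nested projections is modelled on stability proofs for frustration-free Hamiltonians \cite{MZ}.

\begin{lemma}\label{lem:kick}
For operators $A$ and $B$, put $a_x^2=\sum_y\e^{-\gamma|x-y|/2}s_y(A)$, and define $b_x$ from $B$ in the same way. If $f$ has finite support away from the boundary, then
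\begin{equation}
\Big|\sum_xf_x\langle B,[q_x,A]\rangle\Big|\le c\sum_x|f_x|\,a_xb_x+c\,\beta\,\|B\|_\rho\sum_{x,e}|f_{x+e}-f_x|\,a_x . \label{eq:kick}
\end{equation}
\end{lemma}

\begin{proof}
Integrating the continuity equation in imaginary time gives
\[
\Gamma_x\equiv\rho q_x\rho^{-1}-q_x=\sum_e(J_x^e-J^e_{x-e}),\qquad
J_x^e=-\mathrm i\beta\int_0^1\big(\rho^sj_x^e\rho^{-s}-\langle j_x^e\rangle\big)\mathrm ds .
\]
The means may be subtracted because $\langle\partial_tq_x\rangle=0$.

Choose $r_0$ so that $q_x$ is supported within distance $r_0$ of $x$. For $n\ge0$ let $P_n$ be the projection for the cube of radius $r_0+n$ about $x$, and let $P_{-1}=1$. By Lemma \ref{lem:static}(a),
\begin{equation}
\|(1-P_n)A\|_\rho\le c(1+n)^{\alpha/2}\e^{\gamma n/4}a_x , \label{eq:Pn}
\end{equation}
and likewise for $B$. For any operator $J$ define
\[
T_x(J)=\sum_{n\ge0}P_n\Rm_J(P_{n-1}-P_n).
\]

\emph{Step 1: an exact decomposition.} Let $\delta_x=[q_x,\cdot]$, so that $\delta_xP_0=0$. If $X$ commutes with $q_x$, cyclicity of the trace gives $\langle X,[q_x,Y]\rangle=\langle X,Y\Gamma_x\rangle$. Thus $P_0\delta_x=P_0\Rm_{\Gamma_x}$, and so $P_0\Rm_{\Gamma_x}P_0=0$. Only the term $n=0$ of $T_x(\Gamma_x)$ survives, and it equals $P_0\delta_x$. Therefore
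\[
\delta_x=(1-P_0)\delta_x(1-P_0)+T_x(\Gamma_x).
\]
By Lemma \ref{lem:static}(b), $\|\delta_x\|\le c$. The first term then has matrix element at most $c\,a_xb_x$, by (\ref{eq:Pn}). For the second, summation by parts gives
\begin{equation}
\sum_xf_xT_x(\Gamma_x)=\sum_{x,e}(f_x-f_{x+e})\,T_{x+e}(J_x^e)-\sum_{x,e}f_x\big[T_{x+e}(J_x^e)-T_x(J_x^e)\big]. \label{eq:parts}
\end{equation}

\emph{Step 2: the gradient term.} Write $P_n'$ for the projections centred at $x+e$, and $\Rm=\Rm_{J_x^e}$. For $n\ge1$, the $n$th term of $T_{x+e}(J_x^e)$ involves $\Rm$ only through $P'_{n-1}\Rm P'_{n-1}$. By Lemma \ref{lem:static}(b), the matrix element of the $n$th term is at most $c\beta\e^{-\gamma n}\|B\|_\rho\|(1-P_n')A\|_\rho$, and this also holds for $n=0$. By (\ref{eq:Pn}) and $a_{x+e}\le ca_x$, the sum over $n$ is at most $c\beta\|B\|_\rho a_x$.

\emph{Step 3: moving the centre.} Let $\Delta_n=P_n'-P_n$, so $\Delta_{-1}=0$. Summation by parts in $n$ gives
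\[
T_{x+e}(J_x^e)-T_x(J_x^e)=\sum_{n\ge0}\Big[\Delta_n\Rm(P'_{n-1}-P'_n)+(P_{n+1}-P_n)\Rm\Delta_n\Big].
\]
Each difference of projections in the $n$th term is self-adjoint, has norm at most one, and annihilates the range of $P_{n+1}$. For $n\ge2$ its range lies in that of $P_{n-2}$. The matrix element of the $n$th term is therefore at most
\[
c\,\e^{-\gamma n}\,\|(1-P_{n+1})B\|_\rho\,\|(1-P_{n+1})A\|_\rho .
\]
By (\ref{eq:Pn}), these sum to at most $c\,a_xb_x$. Inserting the last two estimates into (\ref{eq:parts}) proves (\ref{eq:kick}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:velocity}}

We now work in infinite volume. Let $t\to\infty$ along a sequence on which $t^\nu\epsilon(v,t)\to0$, and fix $u>v$. By the Lieb--Robinson bound and static clustering, there is a $V>u$ such that $S(x,t)$ is exponentially small in $|x|$ for $|x|>Vt$.

Let $g(z)=w_u(z_1)\varphi(z)$, where $\varphi$ is a product of smooth, compactly supported functions of the coordinates and equals one on $[-V,V]^d$. Then $g$ is Lipschitz and vanishes for $|z_1|\le u$. Its Fourier transform is integrable, because $w_u$ is continuous and piecewise linear. Equation (\ref{eq:master}) with $R=ut$ gives
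\begin{equation}
\frac{\Sigma^2(t)}{t^2}\le u^2+\frac1\chi\langle\tilde q,Z_t\rangle+o(1),\qquad Z_t=\sum_xg(x/t)\,q_x(t), \label{eq:reduce}
\end{equation}
where $\tilde q=\int_0^1\rho^sq_0\rho^{-s}\mathrm ds-\langle q_0\rangle$. We apply Lemma \ref{lem:static}(c) to $\tilde q$.

For the remainder, expand $g$ in plane waves and use the Cauchy--Schwarz inequality at each wave number. Uniformly in $t$,
\[
|\langle O',Z_t\rangle|\le c\,\|\hat g\|_{L^1}\,\|O'\|_{\mathrm h}\,\|q_0-\langle q_0\rangle\|_{\mathrm h}\le c\,\eta .
\]

By stationarity, each of the other terms has the form $\sum_xg(x/t)\langle B(-t),[q_x,A(-t)]\rangle$ with $A$ and $B$ local. Expand $A$ in products of Pauli matrices and use the Leibniz rule. Left and right multiplication by local operators are bounded, so
\[
s_y(A(-t))\le c_A\sum_{z\in\operatorname{supp}A}C(y-z,t),
\]
and likewise for $B$. Now apply Lemma \ref{lem:kick} with $f_x=g(x/t)$. Only $\mathrm O(t^d)$ sites contribute, and all have $|x_1|\ge ut-1$. Since $C$ is bounded and $u>v$, the sums of $a_x^2$ and $b_x^2$ over these sites are at most $c\,\epsilon(v,t)$, up to terms exponentially small in $t$. Also $|f_{x+e}-f_x|\le c/t$. The Cauchy--Schwarz inequality gives
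\[
|\langle B,[Z_t,A]\rangle|\le c\,\epsilon(v,t)+c\,\beta\sqrt{t^{d-2}\epsilon(v,t)}+o(1)\longrightarrow0 .
\]
Equation (\ref{eq:reduce}) now gives $\vs^2\le u^2+c\eta$, with $c$ independent of $\eta$. Let $\eta\to0$ and then $u\to v$. \qed

\section{Static Properties of Gibbs States}\label{app:static}

Here we prove Lemma \ref{lem:static}. Part (a) is a Poincar\'e inequality. Closely related gap estimates for chains are known \cite{LPP,BC}, and we include a short proof of the weak form that we need.

\subsection{One dimension}

We use two results for finite-range, translation-invariant open chains at any $\beta<\infty$. The constants are independent of the length of the chain.
\begin{itemize}
\item[(F1)] (\cite{Araki}; see \cite[Section 3]{BCP}.) Let $|s|\le2$. For local $O$, the operator $\rho^sO\rho^{-s}$ is bounded. It is approximated in norm by an operator supported within distance $r$ of $O$, with an error that decays faster than any exponential in $r$. The same holds for $\e^{-s\beta H}\e^{s\beta H'}$ and its inverse, where $H'$ omits the terms crossing one bond and $r$ is the distance from that bond.
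\item[(F2)] (\cite[Section 8]{BCP}.) If the chain consists of consecutive intervals $I_1,I_2,I_3$, its marginals obey $\|(\rho_{I_1}\otimes\rho_{I_3})^{-1}\rho_{I_1I_3}-1\|\le c\,\e^{-\gamma'|I_2|}$, with $\gamma'>0$.
\end{itemize}
By (F2), $\rho_{I_1I_3}$ lies between $(1\pm c\,\e^{-\gamma'|I_2|})\rho_{I_1}\otimes\rho_{I_3}$ as an operator. This implies exponential clustering. By (F1) with $s=1/2$, if the chain is cut at no more than three bonds and $\omega$ is the product of the Gibbs states of the pieces, then
\begin{equation}
c^{-1}\omega\le\rho\le c\,\omega . \label{eq:equiv}
\end{equation}
The norms $\|\cdot\|_\rho$ and $\|\cdot\|_\omega$ are then equivalent.

\emph{Part (a).} Let $W_I=\|(1-P_I)A\|_\rho^2$, the squared distance from $A$ to the operators trivial on $I$. Split $I$ into halves $I'$ and $I''$, and cut the chain at their three endpoints. In the product state $\omega$, the projections for $I'$ and $I''$ commute, and their product is the projection for $I$. The squared distances are therefore subadditive for $\omega$. By (\ref{eq:equiv}), $W_I\le c_0(W_{I'}+W_{I''})$. Iterating $\lceil\log_2|I|\rceil$ times gives $W_I\le c|I|^\alpha\sum_{y\in I}W_{\{y\}}$.

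For a single site, the average of $UAU$ over Pauli strings $U$ at $y$ is trivial on $y$. It differs from $A$ by the average of $U[U,A]$. The Leibniz rule and (F1) give $W_{\{y\}}\le c\,s_y(A)$.

\emph{Part (b).} The first bound is (F1). For the second, let $M$ be the interval of radius $r/2$ about $x$. An operator $X$ on $n$ sites has $\|\Rm_X\|\le\e^{cn}\|X\|$, by expansion in Pauli strings. Summing the tail in (F1) shell by shell, we may thus replace $\tilde O_x$ by a bounded operator $O_M$ on $M$ with zero mean. This changes $\Rm_{\tilde O_x}$ by $\mathrm O(\e^{-r})$.

Let $\pi=\rho_{I^c}\otimes\rho_M$. Apply (F2) to each of the two gaps between $M$ and $I^c$, and take partial traces. This gives $\rho_{I^c\cup M}-\pi=\pi^{1/2}F\pi^{1/2}$ with $\|F\|\le c\,\e^{-\gamma'r/2}$. For $X,Y$ trivial on $I$ we have $\tr(\pi X^\dagger O_MY)=0$. Hence
\[
|\langle X,YO_M\rangle|=\big|\tr(O_MY\pi^{1/2}F\pi^{1/2}X^\dagger)\big|\le\|O_M\|\,\|F\|\,\|X\|_\rho\|Y\|_\rho .
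\]

\emph{Part (c).} By (F1) and clustering, $\tilde O_0$ is a $\|\cdot\|_{\mathrm h}$-limit of local operators of zero mean. It suffices to treat one such operator $O$. Cut the chain at the ends of $I=[-r,r]$, and write $\omega=\omega_I\otimes\omega_{I^c}$ and $G=\rho\,\omega^{-1}$.

The map $\mathbb EZ=\tr_I(\omega_IZ)$ has the form $\sum_lK_l^\dagger ZK_l$, with $K_l$ supported on $I$ and $\sum_lK_l^\dagger K_l=1$. So $Z-\mathbb EZ=\sum_lK_l^\dagger[K_l,Z]$, and
\[
\langle O,Z\rangle=\sum_l\langle K_lO,[K_l,Z]\rangle+\langle O',Z\rangle,\qquad O'=\mathbb E^*O=\mathbb E(OG)\,G^{-1}.
\]
Here $*$ is the adjoint for $\langle\cdot,\cdot\rangle$, and $\langle O'\rangle=\langle O\rangle=0$. By (F1), $O'$ has an infinite-volume limit. It is bounded and has exponentially decaying tails outside $I$, uniformly in $r$.

The map $\mathbb E$ is an orthogonal projection for $\omega$, so it is bounded for $\rho$ by (\ref{eq:equiv}). Since $\mathbb E=P_I\mathbb E$, part (b) gives $\|O'\|_\rho\le c\|P_IO\|_\rho\le c\,\e^{-\gamma r}$. We use this for $|x|\le4r$, and clustering for $|x|>4r$, to find
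\[
\|O'\|_{\mathrm h}^2\le\sum_x|\langle O',O'_x\rangle|\le c\,r\,\e^{-2\gamma r}+c\,\e^{-c'r},\qquad c'>0 .
\]
This tends to zero as $r\to\infty$.

\subsection{High temperature}

Write $H$ as a sum of Pauli strings, each on at most $\kappa$ qubits and of diameter at most $b$. Let the absolute values of the coefficients of the strings acting on any one qubit sum to at most $h$. Put $\theta=2\beta h\kappa$, and let $|\sigma|$ be the number of qubits in a string $\sigma$.

The absolute coefficients of $[H,\sigma]$ sum to at most $2h|\sigma|$. For a single Pauli matrix $U$ and $|s|\le1$, the series of nested commutators therefore gives
\begin{equation}
\rho^sU\rho^{-s}=U+\sum_{n\ge1}U_n . \label{eq:series}
\end{equation}
Here $U_n$ is a sum of strings on at most $1+n\kappa$ qubits within distance $nb$ of $U$, whose absolute coefficients sum to at most $\theta^n$. For $\theta\le1/2$ it follows that $\|\Rm_\sigma\|\le2^{|\sigma|}$.

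Let $E_iX=\frac14\sum_UUXU$, where $U$ runs over the identity and the Pauli matrices of qubit $i$. The maps $D_i=1-E_i$ are commuting idempotents, and
\begin{equation}
D_iX=\frac14\sum_UU[U,X],\qquad (E_i^*-E_i)X=\frac14\sum_UUX(\rho U\rho^{-1}-U). \label{eq:Di}
\end{equation}

\emph{Part (a).} We use a commutation argument in the style of Bakry and \'Emery \cite{BE}. The kernel of $\mathcal N=\sum_{i\in I}D_i^*D_i$ is the range of $P_I$. Since the $D_i$ commute,
\[
\mathcal N^2=\sum_i(D_i^*D_i)^2+\sum_{i\ne j}(D_iD_j)^*D_iD_j+\sum_{i\ne j}D_i^*[D_i,D_j^*]D_j .
\]
The nonzero singular values of an idempotent are at least one, so the first sum is at least $\mathcal N$. The second sum is nonnegative. In $[D_i,D_j^*]=[E_i,E_j^*-E_j]$, only those strings of (\ref{eq:series}) that act on qubit $i$ contribute. The row and column sums of the matrix $\|[D_i,D_j^*]\|$, $i\neq j$, are therefore at most
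\[
4N\sum_{n\ge1}(2nb+1)^d\,2^{1+n\kappa}\theta^n .
\]
This is below $1/2$ for small $\beta$, and then the third sum is at least $-\mathcal N/2$. So $\mathcal N^2\ge\mathcal N/2$, which means $1-P_I\le2\mathcal N$. Part (a) follows from (\ref{eq:Di}).

\emph{Part (b).} We adapt the iteration used to prove uniqueness of thermal states \cite{BR}. For $X=\sum_\sigma X_\sigma\sigma$ define
\[
\|X\|_x=\sum_\sigma|X_\sigma|\,2^{|\sigma|}\e^{r_x(\sigma)},
\]
where $r_x(\sigma)$ is the largest distance from $x$ to a qubit of $\sigma$, and $r_x(1)=0$. This norm is submultiplicative and dominates $\|\Rm_X\|$. By (\ref{eq:series}), $\|\tilde O_x\|_x\le c_O$ for small $\beta$.

For each string $\sigma\ne1$ choose a qubit $i(\sigma)$ on which it acts. Since $E_{i(\sigma)}\sigma=0$,
\[
\sigma=D_{i(\sigma)}^*\sigma+(E_{i(\sigma)}^*-E_{i(\sigma)})\sigma .
\]
By (\ref{eq:Di}), the last term has norm at most $\|\sigma\|_x\sum_{n\ge1}2^{1+n\kappa}\e^{nb}\theta^n$. For small $\beta$ this is at most $\|\sigma\|_x/2$. Iterating, any $X$ of zero mean can be written as
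\begin{equation}
X=\sum_{\sigma\neq1}c_\sigma D_{i(\sigma)}^*\sigma,\qquad\sum_\sigma|c_\sigma|\,\|\sigma\|_x\le2\|X\|_x . \label{eq:rep}
\end{equation}
No constant term remains, because each $D_i^*\sigma$ has zero mean.

Let $Y$ and $Y'$ be trivial on $I$. If $i(\sigma)\in I$, then $\langle Y,Y'D_{i(\sigma)}^*\sigma\rangle=\langle D_{i(\sigma)}(Y'^\dagger Y),\sigma\rangle=0$. Every other term has $r_x(\sigma)>r$, and $\|\Rm_{D_{i(\sigma)}^*\sigma}\|\le\frac32\,2^{|\sigma|}$. Hence
\begin{equation}
\|P_I\Rm_XP_I\|\le3\,\e^{-r}\|X\|_x , \label{eq:mix}
\end{equation}
which proves (b).

\emph{Part (c).} The expansion (\ref{eq:rep}) also holds in infinite volume, with $\rho^sU\rho^{-s}$ defined by (\ref{eq:series}). Apply it to $\tilde O_0$. Each term has the required form, since $\langle D_i^*\sigma,Z\rangle=\frac14\sum_U\langle U\sigma,[U,Z]\rangle$. Keeping finitely many terms leaves a remainder $O'$ of zero mean, with $\|O'\|_0$ as small as we wish.

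To estimate $\langle O',O'_x\rangle$, split the first $O'$ into the strings with $r_0(\sigma)<|x|/2$ and the rest. Apply (\ref{eq:mix}) with $X=O'_x$ to the former, and use the weight in $\|\cdot\|_0$ for the latter. This gives $|\langle O',O'_x\rangle|\le c\,\e^{-|x|/2}\|O'\|_0^2$. Thus $\|O'\|_{\mathrm h}\le c\|O'\|_0$, which completes the proof of Lemma \ref{lem:static}. \qed

\end{document}
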